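\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{nota}{\sc Notations}
\theoremstyle{remark}
\newtheorem{rmk}{\sc Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Coop}{\mathsf{cCoop}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\inj}{\text{-}\mathrm{inj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\itemt}{\item[$\triangleright$]}

\title{Coloured operads and curved cooperads over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

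\begin{document}

\begin{abstract}
We prove that the bar-cobar adjunction is a Quillen equivalence between curved conilpotent cooperads and dg operads over every commutative ring. The operads are symmetric, they may have operations of all arities, and their sets of colours may vary. In this generality both sides are semi-model categories. We also determine exactly when the cobar construction creates a full model structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The cobar construction of a curved cooperad is a quasi-free dg operad whose differential is at most quadratic. One form of Koszul duality says that such presentations, with the morphisms that respect them, carry the whole homotopy theory of dg operads. Le Grignou \cite{LG} proved this for operads with one colour over a field of characteristic zero: the cobar functor $\Omega$ creates the cofibrations and the weak equivalences of a model structure on curved conilpotent cooperads, and it is a left Quillen equivalence. His theorem follows those of Hinich \cite{Hin01}, Lef\`evre-Hasegawa \cite{LH} and Positselski \cite{Pos} for Lie and associative algebras.

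Both hypotheses matter in \cite{LG}. The proof uses Maschke's theorem and the K\"unneth formula, and the appendix of that paper shows that the statement is false if one simply lets the colours vary. Several later or related results go beyond one of them. Holstein and Lazarev \cite{HL} treat varying colours in arity one, that is dg categories, over a field, by allowing curved morphisms of coalgebras. Dehling and Vallette \cite{DV} construct resolutions of augmented operads over a ring from a different dual category, that of higher cooperads. Le Grignou and Roca i Lucio \cite{LGR} obtain Quillen equivalences over any field for coalgebras over a fixed quasi-planar cooperad. Finally, Ching \cite{Chi} in spectra, and Heuts \cite{Heu} in stable $\infty$-categories, prove bar-cobar duality for one-coloured operads which are trivial in arities zero and one.

We remove the two hypotheses together, with no condition on arities, augmentations or degrees. When the colours vary, operads are taken up to Dwyer--Kan equivalence, and cooperads are pointed and have curved morphisms (Definition \ref{def:pointed}).

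\begin{thm*}
Over any commutative ring, with fixed or with varying colours, curved conilpotent cooperads form a semi-model category in which $\Omega$ creates the weak equivalences between cofibrant objects. The bar-cobar adjunction is a Quillen equivalence with dg operads.
\end{thm*}

In particular the two categories present the same $\infty$-category. One would like to have the conclusion of \cite{LG} word for word, that is a full model structure created by $\Omega$. Our second theorem gives the exact range of that statement.

\begin{thm*}
With fixed or with varying colours, $\Omega$ creates the cofibrations and the weak equivalences of a model structure if and only if the ground ring is an absolutely flat $\Q$-algebra. If operations of arity zero are excluded, it does so if and only if the ground ring is absolutely flat. In these cases the bar-cobar adjunction is a Quillen equivalence of model categories.
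\end{thm*}

So there are full model structures for all coloured operads over a field of characteristic zero, and for coloured operads without constants over every field. Semi-model structures cannot be avoided in the first theorem: unless the ring contains $\Q$, dg operads have no model structure at all with their usual weak equivalences (Proposition \ref{prop:prime}).

The proof rests on a lifting principle (Lemma \ref{lem:key}). If a morphism of cooperads solves the lifting problems posed by quadratic cycles of the cobar construction, then it solves those posed by cycles of any length. We prove this by exhibiting the underlying graded morphism as a retract of an explicit one, built from trees with two kinds of vertices and two kinds of edges. For one colour these trees describe the product of a cooperad with a cofree one, which is the tool of the key lemma of \cite{LG}. Here they also account for the identification of colours, and their homology is computed without dividing by any integer.

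\subsection*{Layout}
Section 1 defines the categories and the adjunction. Section 2 recalls the homotopy theory of operads. Section 3 proves the first theorem. Section 4 proves the existence part of the second one, and the appendix contains the obstructions which complete it.

\subsection*{Preliminaries}
\begin{itemize}
\itemt $\K$ is a nonzero commutative ring. Complexes are unbounded, differentials have degree $-1$, elements are homogeneous, and signs follow the Koszul rule.
\itemt $\Disc$ is the complex $\K\xrightarrow{\id}\K$ in degrees $1$ and $0$.
\itemt $\K$ is \emph{absolutely flat} if $t\in t^2\K$ for all $t\in\K$. Equivalently, its localisations at maximal ideals are fields.
\itemt For a set of morphisms $\sI$, we write $\sI\inj$ for the class of morphisms with the right lifting property against $\sI$. A relative $\sI$-cell complex is a transfinite composite of pushouts of members of $\sI$.
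\end{itemize}

\section{Operads and cooperads}

In this section we define curved conilpotent cooperads over a ring and construct the bar-cobar adjunction. Our general reference for operads is \cite{LV}.

\subsection{Collections and trees}

Let $X$ be a set of colours. The \emph{profiles} $c=(x_1,\dots,x_n;x_0)$, with $n\geq0$ and $x_i\in X$, form a groupoid whose morphisms permute the inputs. A \emph{collection} is a functor from this groupoid to graded $\K$-modules. It is \emph{free} if it has a homogeneous basis which is stable under the groupoid and on which the automorphism groups act freely. It is \emph{projective} if it is a summand of a free collection. For a map $p:X\to Y$ and a $Y$-collection $V'$, put $p^*V'(c)=V'(pc)$. The functor $p^*$ preserves free and projective collections. A morphism $V\to V'$ over $p$ is a morphism $V\to p^*V'$.

The free operad on $V$ is given by
\[
\T V(c)=\bigoplus_{[\tau]}\Big(\bigotimes_{v\in\tau}V(c_v)\Big)_{\mathrm{Aut}(\tau)} .
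\]
Here $\tau$ runs over the rooted trees of profile $c$ with coloured edges and numbered leaves, and $c_v$ is the profile of the vertex $v$. The group $\mathrm{Aut}(\tau)$ fixes the leaves, so it is trivial if $\tau$ has no vertex of arity zero. Trees with $n$ vertices span the part $\T^nV$ of \emph{length} $n$, and $\II=\T^0V$ is spanned by the units $1_x$.

\begin{lemma}\label{lem:rigid}
Consider trees with additional decorations, whose vertices are labelled by projective collections which may depend on the decorations.
\begin{enumerate}
\item A class of such trees which is stable under renumbering the leaves spans a projective collection.
\item Suppose that the decoration of a tree singles out $m\geq1$ vertices or edges, each of which carries an extra tensor factor $\Disc$. Give the labels the zero differential. Then the complex of coinvariants attached to this tree is acyclic.
\end{enumerate}
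\end{lemma}

\begin{proof}
Both constructions are functorial in the collections, so we may assume that these are free. Consider an automorphism of a tree, possibly moving the leaves, which preserves a labelling by basis elements. It fixes the root vertex and its label, hence the inputs of that vertex. By induction on the height it is the identity. So the labellings by basis elements are permuted freely, up to sign. This gives (1), and shows that the complex in (2) is a sum of shifts of $\Disc^{\otimes m}$.
\end{proof}

\subsection{Curved conilpotent cooperads}

We encode the structure of a cooperad by the differential of its cobar construction.

\begin{defin}[Curved conilpotent cooperads]\label{def:strict}
A \emph{curved conilpotent cooperad} $C$ with colours $X$ is a collection $\overline C=sV$ together with a derivation $d$ of $\T V$ of degree $-1$, such that:
\begin{itemize}
\itemt $d^2=0$ and $d|_V=d_0+d_1+d_2$ with $d_i:V\to\T^iV$;
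\itemt $V$ is the union of the subcollections defined by $V^{(0)}=0$ and
\[V^{(i+1)}=d_2^{-1}\big(\mathrm{im}(\T^2V^{(i)}\to\T^2V)\big).\]
\end{itemize}
Its \emph{cobar construction} is $\Omega C=(\T V,d)$. A \emph{strict morphism} is a morphism of $X$-collections which induces a morphism of cobar constructions.
\end{defin}

Up to suspension and sign, $d_2$, $d_1$ and $d_0$ are the partial decomposition, the coderivation and the curvature. The components of $d^2=0$ of lengths $3,2,1,0$ are coassociativity, the coderivation rule and the two curvature equations. Over a field of characteristic zero, $(V^{(i)})$ is the coradical filtration, and for one colour we recover the category of \cite{LG}. Over other rings the usual definitions of a conilpotent cooperad are not all equivalent, and we always mean the one above.

The counterexample in the appendix of \cite{LG} comes from the fact that a strict morphism cannot send a generator to a unit. Following \cite{Pos,HL}, we allow this when the colours vary. It is then natural to remember $\II\oplus V$ rather than $V$. In order to have colimits, we do not require the units to split off.

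Let $P$ be a coloured dg operad and let $U\subset P$ be a graded subcollection containing the units. Let $F_nP$ be the subcollection spanned by the composites of at most $n$ elements of $U$. Thus $F_0P$ is spanned by the units and $F_1P=U$. Let $\T_*U$ be the quotient of $\T U$ which identifies each $1_x\in U$ with the corresponding unit. Put
\[
U^{(0)}=F_0P,\qquad U^{(i+1)}=\{u\in U\mid du\in U+U^{(i)}\cdot U^{(i)}\},
\]
where the dot denotes the subcollection spanned by partial composites.

\begin{defin}[Pointed curved conilpotent cooperads]\label{def:pointed}
A \emph{pointed curved conilpotent cooperad} is a pair $C=(P,U)$ such that $\T_*U\to P$ is an isomorphism of graded operads and $U=\bigcup_iU^{(i)}$. We put $\Omega C=P$. A \emph{curved morphism} $(P,U)\to(P',U')$ is a morphism of dg operads, arbitrary on colours, which sends $U$ into $U'$.
\end{defin}

The definition implies that $d(F_nP)\subset F_{n+1}P$. An object with a \emph{splitting} $U=\II\oplus V$ is the same as an object of Definition \ref{def:strict}. A curved morphism between two such objects has a component $V\to V'$ and a component $V\to\II$. The latter is the change of curvature of \cite{Pos,HL}.

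\begin{nota}
We treat two settings at the same time.
\begin{itemize}
\itemt \emph{Fixed colours.} A nonempty set $X$ is given, $\Op$ is the category of $X$-coloured dg operads, and $\Coop$ is the category of Definition \ref{def:strict}.
\itemt \emph{Varying colours.} $\Op$ is the category of all coloured dg operads, and $\Coop$ is the category of Definition \ref{def:pointed}.
\end{itemize}
Each setting has a \emph{positive} variant, in which profiles of arity zero are excluded throughout. Unless otherwise stated, everything below applies to all four cases.
\end{nota}

Call $(P,U)$ \emph{regular} if, with $V=U/F_0P$, the maps $\T^nV\to F_nP/F_{n-1}P$ are isomorphisms for $n\geq1$. In that case $d$ induces a derivation $\partial$ of $\T V$ with $\partial V\subset\T^2V$ and $\partial^2=0$.

\begin{lemma}\label{lem:regular}
Objects with a splitting are regular. Over a field, all objects are regular.
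\end{lemma}

\begin{proof}
The first claim is clear. Over a field, choose a complement $V$ of $F_0P$ in $U$; this only concerns unary profiles, which have no automorphisms. If $1_x=0$, then $P$, and hence $V$, vanishes on all profiles involving $x$. So $P$ is obtained from $\T V$ by killing these units, which only changes the part of length zero.
\end{proof}

\subsection{Presentability and the bar-cobar adjunction}

\begin{prop}\label{prop:pres}
The category $\Coop$ is locally presentable and $\Omega:\Coop\to\Op$ preserves colimits. Hence $\Omega$ has a right adjoint $B$.
\end{prop}

\begin{proof}
We treat varying colours; for fixed colours, replace $U$ and $\T_*U$ by $V$ and $\T V$. The forgetful functor from dg operads to graded operads preserves colimits, because it has the right adjoint $G\mapsto G\otimes\K[\eta]/(\eta^2)$, where $|\eta|=1$ and $d\eta=1$. The functor $\T_*$, defined on collections with marked elements $1_x$, is also a left adjoint.

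Let $(P_j,U_j)$ be a diagram in $\Coop$. Let $P$ be the colimit of the $P_j$, and let $U\subset P$ be the subcollection spanned by the images of the $U_j$. The composite
\[\T_*(\mathrm{colim}\,U_j)\to\T_*U\to P\]
is an isomorphism and its first map is surjective. So both maps are isomorphisms. Since $U_j^{(i)}$ maps into $U^{(i)}$, the pair $(P,U)$ belongs to $\Coop$. It is clearly the colimit.

The category of all pairs $(P,U)$ is essentially algebraic, hence locally presentable. Each of the two conditions of Definition \ref{def:pointed} says that a natural transformation between functors preserving filtered colimits is invertible. Such conditions define an accessible category, by the limit theorem of \cite[\S5.1]{MP}. A cocomplete accessible category is locally presentable. The category $\Op$ is locally presentable too, and the adjoint functor theorem gives $B$.
\end{proof}

We call $B$ the \emph{bar construction}. For one colour over a field of characteristic zero, it is the functor $B_c$ of \cite{LG}, by uniqueness of adjoints. We shall only use its universal property.

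\section{Semi-model structure on operads}

The results of this section are known. See \cite{Hin97,Spi,BM,Fre} for fixed colours, and \cite{Cav} and \cite[Remark 2.5.8]{HH} for varying colours. We include a short proof which covers our four cases.

\subsection{Semi-model categories}

A \emph{semi-model structure} \cite{Spi} on a bicomplete category consists of weak equivalences, cofibrations and fibrations, all closed under retracts, with the following properties. Weak equivalences satisfy two-out-of-three. Cofibrations and acyclic fibrations form a weak factorisation system. Fibrations are closed under composition and pullback. Acyclic cofibrations \emph{with cofibrant source} lift against fibrations, and every morphism \emph{with cofibrant source} is an acyclic cofibration followed by a fibration.

An adjunction is a \emph{Quillen equivalence} if the right adjoint preserves fibrations and acyclic fibrations, and if the adjunction bijection, for a cofibrant source and a fibrant target, preserves and reflects weak equivalences.

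\begin{lemma}\label{lem:recog}
In a locally presentable category, let $\sI$ and $\sJ$ be sets of morphisms, and let $\sW$ be a class which is closed under retracts and satisfies two-out-of-three. Call cofibrations the retracts of relative $\sI$-cell complexes. Suppose that
\begin{enumerate}
\item[(a)] $\sI\inj=\sJ\inj\cap\sW$;
\item[(b)] relative $\sJ$-cell complexes with cofibrant source belong to $\sW$.
\end{enumerate}
Then these cofibrations, the fibrations $\sJ\inj$ and the class $\sW$ form a semi-model structure. A morphism with cofibrant source which lifts against all fibrations is in $\sW$. If (b) holds for all sources, this is a model structure.
\end{lemma}

\begin{proof}
By (a), relative $\sJ$-cell complexes are cofibrations. The small object argument gives the factorisations. By the retract argument, a morphism with cofibrant source which is an acyclic cofibration, or which lifts against all fibrations, is a retract of a relative $\sJ$-cell complex with the same source. If (b) holds for all sources, so does this argument.
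\end{proof}

\subsection{Weak equivalences and cofibrations of operads}

A morphism $f:P\to P'$ of $\Op$ is a \emph{weak equivalence} if all the maps $P(c)\to P'(fc)$ are quasi-isomorphisms and if $f$ is essentially surjective on the categories obtained by applying $H_0$ to unary operations. These morphisms are closed under retracts and transfinite composition. They satisfy two-out-of-three, because composing with an isomorphism of $H_0P$ induces isomorphisms between the homologies of the complexes $P(c)$.

Let $S^m_c$ be the dg collection freely generated by a cycle of degree $m$ and profile $c$. Let $D^m_c$ be freely generated by an element of degree $m$ and its boundary. Here $c$ is any $X$-profile if the colours are fixed, and $c=(1,\dots,n;0)$ on the set $\{0,\dots,n\}$ if they vary. Put
\[
\sI_\Op=\{\T S^m_c\to\T D^{m+1}_c\},\qquad \sJ_\Op=\{\II\to\T D^m_c\}.
\]
If the colours vary, we add $\emptyset\to\K$ to $\sI_\Op$, where $\K$ is the unit operad with one colour. We also add to $\sJ_\Op$ the inclusion $\K\to\mathcal E$ of the object $1$ in Kontsevich's dg category $\mathcal E$. This category is freely generated by $f:1\to2$ and $g:2\to1$ of degree zero and by $r_1,r_2,r_{12}$, with
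\[dr_1=gf-1,\qquad dr_2=fg-1,\qquad dr_{12}=fr_1-r_2f.\]
We use two facts from \cite{Tab}. The functor $\K\to\mathcal E$ is a weak equivalence. A dg functor is a weak equivalence with the right lifting property against the unary members of $\sJ_\Op$ if and only if it is surjective on objects and a surjective quasi-isomorphism on morphism complexes.

\begin{prop}\label{prop:op}
The sets $\sI_\Op$ and $\sJ_\Op$ generate a semi-model structure on $\Op$. It is a model structure if $\Q\subset\K$, and in the positive variants.
\end{prop}

\begin{proof}
The class $\sI_\Op\inj$ consists of the morphisms which are surjective on colours and are surjective quasi-isomorphisms on every profile. So condition (a) of Lemma \ref{lem:recog} follows from the facts just recalled. For (b) we may assume, by a retract argument, that the source $P$ is an $\sI_\Op$-cell complex. Pushouts of members of $\sJ_\Op$ preserve this property, so it suffices to treat a single pushout.

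Let $L$ be a sum of collections $D^m_c$ on the colours of $P$, and consider $P\to P\vee\T L$, where $\vee$ is the coproduct with fixed colours. By induction on the cells, give the generators of $P$ positive integer weights so that $d$ strictly lowers the total weight. Give $L$ weight zero and filter by weight. On the associated graded complex only the differential of $L$ remains. By Lemma \ref{lem:rigid}, the trees with a vertex in $L$ span an acyclic complex. Hence $P\to P\vee\T L$ is a weak equivalence.

Now attach $\mathcal E$ at a colour $x$. The new colour is isomorphic to $x$ in $H_0$. The algebra $A=\mathcal E(1,1)$ is freely generated by $r_1$, $gr_2^nf$ and $gr_2^nr_{12}$ for $n\geq 0$, and the restriction of the pushout to the old colours is $P\vee A$. This algebra is a cell complex, since $d$ lowers the weight when $f,g,r_1,r_2,r_{12}$ have weights $1,1,3,3,5$. It is quasi-isomorphic to $\K$. So a surjection $\T L\to A$, with $L$ a sum of shifts of $\Disc$, is a quasi-isomorphism and has a section. Thus $P\to P\vee A$ is a retract of $P\to P\vee\T L$. This proves (b).

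For arbitrary $P$, the operad $P\vee\T L$ is a sum over trees labelled alternately by $P$ and $L$, whose root and leaves are attached to $P$-vertices. The summands other than $P$ are coinvariants of contractible complexes under finite groups. These groups are trivial in the positive variants, and coinvariants are exact if $\Q\subset\K$. In these cases the argument therefore applies to every source.
\end{proof}

\section{Semi-model structure on curved conilpotent cooperads}

This section contains the main theorem and its proof. The ring $\K$ is arbitrary.

\subsection{Statement of the result}

The generating set $\sI$ of cell attachments is defined in \S\ref{sec:cells}.

\begin{thm}\label{thm:main}
The category $\Coop$ has a cofibrantly generated semi-model structure with the following properties.
\begin{enumerate}
\item The cofibrations are the retracts of relative $\sI$-cell complexes.
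\item A morphism between cofibrant objects is a weak equivalence if and only if its image under $\Omega$ is one.
\item The adjunction $\Omega\dashv B$ is a Quillen equivalence.
\end{enumerate}
Moreover, if $Q$ is the cofibrant replacement functor, then $\Omega Q$ and $B$ preserve all weak equivalences and are inverse to each other up to zigzags of natural weak equivalences.
\end{thm}

\subsection{Cofibrations}\label{sec:cells}

Let $C\in\Coop$ and let $z\in F_2\Omega C(c)$ be a cycle. Adjoin freely to $\Omega C$ an operation $e$ of profile $c$ with $de=z$, and add $e$ to the generating collection. We obtain an object $C\langle e\rangle$ of $\Coop$, and we say that we have attached a \emph{cell}. When the colours vary, adding a new colour which carries only the free module on its unit also counts as attaching a cell.

Let $\sI$ be a set of representatives of the morphisms $A\to A\langle e\rangle$, where $A$ is built from the initial object with finitely many cells. If the colours vary, we add $\emptyset\to\K$. The functor $\Omega$ sends $\sI$ to cofibrations. An object is \emph{cellular} if it is a relative $\sI$-cell complex over the initial object. The small object argument gives a natural morphism $QC\to C$ in $\sI\inj$ with $QC$ cellular.

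A cellular object $E$ is split by the free collection on its generators. Call a set $S$ of cells \emph{closed} if, with each generator, it contains the generators occurring in its differential and, when the colours vary, the colours of its profile. Such a set defines a cellular subobject $E_S$. By transfinite induction, every cell lies in a finite closed set. Hence every cell attachment to a cellular object is a pushout of a member of $\sI$.

For a morphism $p:E\to C$ and $n\geq2$, consider the following condition.
\begin{itemize}
\item[$(L_n)$] For every profile $c$ of $E$, and all $z\in F_n\Omega E(c)$ and $b\in F_{n-1}\Omega C(pc)$ with $dz=0$ and $pz=db$, there is $y\in F_{n-1}\Omega E(c)$ with $dy=z$ and $py=b$.
\end{itemize}

\begin{lemma}\label{lem:L2}
If $E$ is cellular and $p:E\to C$ is in $\sI\inj$, then $p$ is surjective on colours and satisfies $(L_2)$.
\end{lemma}

\begin{proof}
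Lift against $\emptyset\to\K$ and against $E\to E\langle e\rangle$, where $de=z$ and $e$ is sent to $b$. For strict morphisms, first subtract from $b$ its component in $\II$, which is a cycle, and then add that component to the lift.
\end{proof}

\subsection{Key lemma}

We first work with the quadratic part of the differential alone. A \emph{graded cooperad} will mean a triple $(X,V,\partial)$, where $\partial$ is a derivation of $\T V$ of degree $-1$ with $\partial V\subset\T^2V$ and $\partial^2=0$. A morphism
\[p:(X,V,\partial)\to(Y,V',\partial)\]
is a morphism of collections whose extension to free operads commutes with $\partial$. We use the same letter for the extension. We say that $p$ is \emph{weighted} if we are given decompositions $V=\bigoplus_{w\geq1}V_w$ and $V'=\bigoplus_{w\geq1}V'_w$ into projective collections, such that neither $p$ nor the two derivations increase the weight. The weight of a labelled tree is the sum of the weights of its labels. The graded analogue of $(L_n)$ is the following.
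\begin{itemize}
\item[$(G_n)$] For every $X$-profile $c$, and all $z\in\T^nV(c)$ and $b\in\T^{n-1}V'(pc)$ with $\partial z=0$ and $pz=\partial b$, there is $y\in\T^{n-1}V(c)$ with $\partial y=z$ and $py=b$.
\end{itemize}

\begin{lemma}[Key lemma]\label{lem:key}
Let $p$ be a weighted morphism which is surjective on colours. If $p$ satisfies $(G_2)$, then it satisfies $(G_n)$ for all $n\geq2$.
\end{lemma}

We shall exhibit $p$ as a retract of a morphism $\pi$ which we now construct. Choose a section $\sigma:Y\to X$ of $p$. Consider $X$-coloured trees with \emph{white} vertices labelled by $V$ and \emph{black} vertices labelled by $p^*V'$. An inner edge is \emph{ordinary} if it joins two black vertices and its colour lies in $\sigma(Y)$. All other inner edges are \emph{special}. Each inner edge is moreover declared \emph{free} or \emph{bound}, and only special edges may be bound. A bound edge contributes a tensor factor $\K$ of degree one.

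Let $N$ be the collection spanned by the trees which have at least one vertex and no free edge. Cutting along the free edges identifies the span of all the decorated trees with $\T N$. The length of a nontrivial tree in $\T N$ is one more than its number of free edges. Define $\partial=\partial'+\partial''$ on $\T N$ as follows, with Koszul signs.
\begin{itemize}
\itemt $\partial'$ is a sum over the black vertices. It applies $\partial:V'\to\T^2V'$ to the label, colours the new edge by means of $\sigma$, and leaves that edge free.
\itemt $\partial''$ is a sum over the bound edges. It frees the edge. If the edge joins two black vertices and has colour $x$, it also subtracts the same tree with the freed edge recoloured by $\sigma p(x)$.
\end{itemize}
The recolouring makes sense because black labels depend only on colours in $Y$. Let $\pi:N\to V'$ send a single black vertex to its label and all other trees to zero. Let $\rho:N\to V$ do the same for a single white vertex.

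\begin{lemma}\label{lem:model}
The triple $(X,N,\partial)$ is a graded cooperad and $\pi$ is a weighted morphism. It satisfies $(G_n)$ for all $n\geq2$. If $z$ and $b$ have weight at most $w$, the solution $y$ can be chosen of weight at most $w$.
\end{lemma}

\begin{proof}
The map $\partial$ is a derivation which raises the length by one and does not increase the weight. Splitting a black vertex does not change the kinds of the vertices at the ends of the old edges, and recolouring does not change the labels. So the operations performed at distinct vertices or edges anticommute. No operation acts on a free edge. The remaining terms of $\partial^2$ split a black vertex twice, and they cancel since $\partial^2=0$ on $V'$.

The morphism $\pi$ commutes with $\partial$ on a single black vertex. On two black vertices joined by a bound edge, the two terms of $\partial''$ have opposite images under $\pi$. Every other term in the differential of a generator has a white vertex or a bound edge, and is killed by $\pi$. So $\pi$ is a morphism. It is weighted by Lemma \ref{lem:rigid}(1).

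Fix $c$ and $w$. Let $R\subset\T N(c)$ be the subcomplex spanned by the nontrivial trees of weight at most $w$. Define $\Phi:R\to R$ by performing the linear substitution
\[(x)\longmapsto(x)-(\sigma px)\]
on the colour of every free special edge between two black vertices. It is the identity plus terms with fewer special edges, so it is invertible. It preserves the length. We have $\partial\Phi=\Phi(\partial'+\partial''_0)$, where $\partial''_0$ frees bound edges without any correction term. Since $\partial'$ only creates ordinary edges, the complex $(R,\partial'+\partial''_0)$ is the direct sum of the subcomplexes $R_m$ spanned by the trees with $m$ special edges.

A tree without special edges is either a single white vertex, or a black tree whose inner edges are free and coloured by $\sigma(Y)$. The map $\pi\Phi$ sends the span of these black trees isomorphically onto the part of weight at most $w$ of $\bigoplus_{n\geq1}\T^nV'(pc)$. It kills the single white vertices, and it kills $R_m$ for $m\geq1$.

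Let $m\geq1$ and filter $R_m$ by the number of vertices, which is at most $w$. The associated graded differential is $\partial''_0$. Each special edge is either bound or free, and so contributes a tensor factor $\Disc$. By Lemma \ref{lem:rigid}(2), $R_m$ is acyclic.

Thus $\pi$ is surjective in positive lengths and weights at most $w$, and the homology of its kernel there is concentrated in length one. Given $(z,b)$ as in $(G_n)$, lift $b$ to $y_0$. The cycle $z-\partial y_0$ lies in the kernel and has length $n\geq2$. So it equals $\partial y_1$ with $y_1$ in the kernel and of length $n-1$. Take $y=y_0+y_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We first construct a morphism of graded cooperads $\delta:V\to N$ which does not increase the weight and satisfies $\pi\delta=p$ and $\rho\delta=\id$. Suppose that it is defined on $V_{<w}$, and let $v\in V_w$. Since weights are positive, $\partial v\in\T^2V_{<w}$. The pair $(\delta\partial v,pv)$ satisfies the hypotheses of $(G_2)$ for $\pi$ and has weight at most $w$. By Lemma \ref{lem:model} and the projectivity of $V_w$, there is a morphism of collections $y:V_w\to N_{\leq w}$ with $\partial y(v)=\delta\partial v$ and $\pi y(v)=pv$. Let $\delta(v)$ be the sum of $y(v)$ and of the single white vertex labelled by $v-\rho y(v)$. That vertex is killed by $\partial$ and by $\pi$, so $\delta$ has the required properties.

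Next we construct a morphism of graded cooperads $r:N\to V$ with $r\delta=\id$ and $pr=\pi$. The collection $N'=\ker\rho$ is spanned by the trees other than single white vertices, so its weight components $N'_w$ are projective. We have
\[N_{\leq w}=\delta(V_{\leq w})\oplus N'_{\leq w}.\]
On $\delta(V)$ put $r=\rho$; there $r$ commutes with $\partial$ and $pr=\pi$. Suppose that $r$ is defined on $N'_{<w}$, hence on $N_{<w}$. For $u\in N'_w$ we have $\partial u\in\T^2N_{<w}$, and
\[\partial(r\partial u)=r\partial^2u=0,\qquad p(r\partial u)=\partial(\pi u).\]
Condition $(G_2)$ for $p$ and the projectivity of $N'_w$ give $r$ on $N'_w$.

Finally, let $(z,b)$ be as in $(G_n)$ for $p$. Lemma \ref{lem:model} gives $y$ with $\partial y=\delta z$ and $\pi y=b$. Then $ry$ is a solution.
\end{proof}

\subsection{Acyclic fibrations and bar-cobar resolutions}

A morphism $p$ between regular objects of $\Coop$ induces a morphism $\mathrm{gr}\,p$ of graded cooperads.

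\begin{prop}\label{prop:lift}
Let $p:E\to C$ be a morphism between regular objects which is surjective on colours and satisfies $(L_2)$. If $\mathrm{gr}\,p$ can be weighted, then $\Omega p$ is an acyclic fibration. More precisely, and without any hypothesis on weights:
\begin{enumerate}
\item $\mathrm{gr}\,p$ satisfies $(G_2)$;
\item if $\mathrm{gr}\,p$ satisfies all the $(G_n)$, then $p$ satisfies all the $(L_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Represent a pair as in $(G_2)$ by $z\in F_2\Omega E$ and $b\in F_1\Omega C$. Then $dz\in F_2\Omega E$, the element $b'=pz-db$ lies in $F_1\Omega C$, and $p(dz)=db'$. By $(L_2)$ there is $y'\in F_1\Omega E$ with $dy'=dz$ and $py'=b'$. Now $z-y'$ is a cycle with image $db$. Applying $(L_2)$ again gives $y\in F_1\Omega E$ with $dy=z-y'$ and $py=b$. The class of $y$ solves the graded problem.

(2) Let $n\geq3$ and let $(z,b)$ be as in $(L_n)$. The classes of $z$ and $b$ in lengths $n$ and $n-1$ satisfy the hypotheses of $(G_n)$. Let $y\in F_{n-1}\Omega E$ represent a solution. Then $(z-dy,b-py)$ satisfies the hypotheses of $(L_{n-1})$, and we conclude by induction.

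The filtrations are exhaustive. So the conditions $(L_n)$, with surjectivity on colours, imply that $\Omega p\in\sI_\Op\inj$. The first assertion now follows from Lemma \ref{lem:key}.
\end{proof}

\begin{prop}\label{prop:cellular}
If $p:E\to C$ is in $\sI\inj$ and $E$ and $C$ are cellular, then $\Omega p$ is an acyclic fibration.
\end{prop}

\begin{proof}
Both objects are split by free collections. By induction on the cells, give each generator $e$ of $C$ a positive weight at least equal to those of the terms of $\partial e$. Then do the same for $E$, taking into account also the terms of $(\mathrm{gr}\,p)(e)$. Thus $\mathrm{gr}\,p$ is weighted. Apply Lemma \ref{lem:L2} and Proposition \ref{prop:lift}.
\end{proof}

\begin{prop}\label{prop:counit}
For every $P\in\Op$, the morphism $q:\Omega QBP\to P$ is an acyclic fibration.
\end{prop}

\begin{proof}
Put $E=QBP$, and let $(X,V,\partial)$ be its graded cooperad. By adjunction, the argument of Lemma \ref{lem:L2} shows that $q$ is surjective on colours and has the following property:
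\begin{itemize}
\item[$(*)$] if $z\in F_2\Omega E(c)$ is a cycle and $b\in P(qc)$ satisfies $qz=db$, there is $y\in F_1\Omega E(c)$ with $dy=z$ and $qy=b$.
\end{itemize}
Let $z\in\T^2V$ with $\partial z=0$. Applying $(*)$ to $(dz,qz)$ gives $y'\in F_1\Omega E$ such that $z-y'$ is a cycle in the kernel of $q$. Applying $(*)$ to $(z-y',0)$ shows that $z\in\partial V$. So the morphism $(X,V,\partial)\to(X,0,0)$ satisfies $(G_2)$. It can be weighted since $E$ is cellular. By Lemma \ref{lem:key}, every $\partial$-cycle of length at least two is a $\partial$-boundary.

Now let $z\in F_n\Omega E(c)$ be a cycle and let $qz=db$. If $n\geq3$, there is $y$ with $z-dy\in F_{n-1}\Omega E$, and we replace $(z,b)$ by $(z-dy,b-qy)$. After finitely many steps $(*)$ applies. Hence $q\in\sI_\Op\inj$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We check the hypotheses of Lemma \ref{lem:recog}. The set $\sJ$ comes from the cardinality argument of Bousfield and Smith; see \cite{Bek}.

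\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sW$ be the class of the morphisms $f$ such that $\Omega Qf$ is a weak equivalence. It is closed under retracts and satisfies two-out-of-three.
\begin{itemize}
\itemt By Proposition \ref{prop:cellular}, $\Omega QC\to\Omega C$ is a weak equivalence when $C$ is cellular, hence also when $C$ is a retract of a cellular object. This gives (2).

\itemt We show that $\sI\inj\subset\sW$. Let $p:E\to C$ be in $\sI\inj$. Factor $(\id,Qp)$ as a relative $\sI$-cell complex followed by a member of $\sI\inj$:
\[QE\to Z\to QE\times_CQC .\]
Both projections of the fibre product are in $\sI\inj$, and $Z$ is cellular. By Proposition \ref{prop:cellular}, $\Omega$ sends $Z\to QE$ and $Z\to QC$ to weak equivalences. By two-out-of-three, it does the same to $QE\to Z$, and so to $Qp$.

\itemt Fix an infinite cardinal $\kappa\geq|\K|$, with $\kappa\geq|X|$ if the colours are fixed. Let $\sJ$ be a set of representatives of the relative $\sI$-cell complexes which belong to $\sW$, have cellular source, and have at most $\kappa$ cells in all.

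Let $g:Z'\to Z$ be a relative $\sI$-cell complex in $\sW$ with $Z'$ cellular. We claim that every square from a member of $\sI$ to $g$ factors through a member of $\sJ$. A closed set $S$ of cells of $Z$ gives a relative cell complex $g_S:Z'_S\to Z_S$, where $Z'_S$ has the cells of $S$ which lie in $Z'$. The square factors through $g_{S_0}$ for some finite closed set $S_0$. Suppose that $S_i$ is closed and $|S_i|\leq\kappa$. The mapping cones of $\Omega g_{S_i}$ on all profiles contain at most $\kappa$ cycles. Each of them bounds in a cone of $\Omega g$, and this involves finitely many cells. Likewise each colour of $Z_{S_i}$ is isomorphic in $H_0\Omega Z$ to a colour of $Z'$, by means of finitely many cells. Let $S_{i+1}\supset S_i$ be a closed set of size at most $\kappa$ which contains all these cells. For $S=\bigcup_iS_i$, the morphism $\Omega g_S$ is a weak equivalence. This proves the claim.

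\itemt We prove condition (a). We already have $\sI\inj\subset\sJ\inj\cap\sW$. Let $p:E\to C$ be in $\sJ\inj\cap\sW$, and consider a square from a member $A\to A'$ of $\sI$ to $p$. Factor $QE\to C$ as a relative $\sI$-cell complex $g:QE\to Z$ followed by a member of $\sI\inj$. By two-out-of-three, $g\in\sW$. As $A$ is cellular, $A\to E$ lifts to $QE$, and then $A'\to C$ lifts compatibly to $Z$. So the square factors through $g$, hence through a member of $\sJ$. It therefore has a lift.

\itemt We prove condition (b). The functor $\Omega$ sends the members of $\sJ$ to acyclic cofibrations with cofibrant source. Let $f$ be a relative $\sJ$-cell complex with cofibrant source. Since $\Omega$ preserves colimits, $\Omega f$ has cofibrant source and lifts against all fibrations. So it is a weak equivalence, and $f\in\sW$ by (2). This establishes the semi-model structure.

\itemt By adjunction, $B$ preserves fibrations and acyclic fibrations. Let $C$ be cofibrant and let $f:C\to BP$ be a morphism. Lift it to $f':C\to QBP$. Then $f\in\sW$ if and only if $\Omega f'$ is a weak equivalence. By Proposition \ref{prop:counit}, this holds if and only if the adjoint $q\circ\Omega f':\Omega C\to P$ of $f$ is a weak equivalence. This proves (3).
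\end{itemize}
Finally, $\Omega Q$ preserves weak equivalences by definition, and $B$ does so by Proposition \ref{prop:counit}. The required natural weak equivalences are $\Omega QBP\to P$ and $C\leftarrow QC\to B\Omega QC$.
\end{proof}

\section{Model structure created by the cobar construction}

We now determine when the theorem of \cite{LG} holds in its original form.

\subsection{Statement of the result}

\begin{thm}\label{thm:full}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The morphisms of $\Coop$ which $\Omega$ sends to cofibrations, and those which it sends to weak equivalences, are the cofibrations and the weak equivalences of a model structure.
\item[(ii)] The ring $\K$ is absolutely flat, and either $\Q\subset\K$ or we are in a positive variant.
\end{enumerate}
When they hold, this model structure is combinatorial, its weak equivalences are those of Theorem \ref{thm:main}, and $\Omega\dashv B$ is a Quillen equivalence of model categories.
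\end{thm}

The main step is to remove the hypothesis on the target in Proposition \ref{prop:cellular}. In positive characteristic we do this by adding colours which destroy the symmetries. This is a variant of the passage to shuffle operads \cite{DK}.

\begin{lemma}\label{lem:anytarget}
Assume (ii). If $p:E\to C$ is in $\sI\inj$ and $E$ is cellular, then $\Omega p$ is an acyclic fibration.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:L2}, it suffices to deduce all the $(L_n)$ from $(L_2)$, for a morphism with cellular source which is surjective on colours. Condition $(L_n)$ is the exactness of the sequences of $\K$-modules
\[
F_{n-1}\Omega E(c)\to F_n\Omega E(c)\oplus F_{n-1}\Omega C(pc)\to\Omega E(c)\oplus\Omega C(pc),
\]
with maps $y\mapsto(dy,py)$ and $(z,b)\mapsto(dz,pz-db)$. Localisation preserves the objects of $\Coop$, their filtrations and cellularity. So we may assume that $\K$ is a field. Both objects are then regular, by Lemma \ref{lem:regular}. By Proposition \ref{prop:lift}, it remains to show that $(G_2)$ implies all the $(G_n)$ for $\mathrm{gr}\,p:(X,V,\partial)\to(Y,V',\partial)$.

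Conilpotency gives an exhaustive filtration $V'^{(i)}$ with $V'^{(0)}=0$ and $\partial V'^{(i)}\subset\T^2V'^{(i-1)}$. Choose weights on the generators $e$ of $E$ so that $\partial$ does not increase the weight, and so that $(\mathrm{gr}\,p)(e)\in V'^{(i)}$ for some $i$ with $2^i$ at most the weight of $e$. In characteristic zero all collections are projective. We then choose a complement of $V'^{(i-1)}$ in $V'^{(i)}$, give it weight $2^i$, and apply Lemma \ref{lem:key}.

In a positive variant, let $\mathcal F$ be the set of nonempty finite subsets of $\mathbb N$. For an $X$-collection $M$, define an $(X\times\mathcal F)$-collection by
\[
\widetilde M\big((x_1,S_1),\dots,(x_n,S_n);(x_0,S_0)\big)=M(x_1,\dots,x_n;x_0)
\]
if $S_0$ is the disjoint union of $S_1,\dots,S_n$, and by zero otherwise. In a tree labelled by $\widetilde M$, the set attached to an edge must be the disjoint union of the sets attached to the leaves above it. This union is nonempty, as there is no vertex of arity zero. Hence $\T^n\widetilde M=\widetilde{\T^nM}$. So $\mathrm{gr}\,p$ induces a morphism of graded cooperads $\widetilde V\to\widetilde{V'}$, surjective on colours, which satisfies $(G_n)$ if and only if $\mathrm{gr}\,p$ does.

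The profiles on which these new collections are nonzero have pairwise distinct input colours, hence no automorphisms. Over a field, all their subquotients are therefore projective. We may now choose complements and weights as before, and apply Lemma \ref{lem:key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}

We use the following result \cite[Theorem 2.23]{BHK}. Let $L$ be a left adjoint from a locally presentable category to a combinatorial model category. Suppose that $L$ sends to weak equivalences all morphisms with the right lifting property against $L^{-1}(\text{cofibrations})$. Then $L$ creates the cofibrations and the weak equivalences of a combinatorial model structure.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Assume (ii). By Proposition \ref{prop:op}, $\Op$ is a combinatorial model category. By Lemma \ref{lem:anytarget}, $\Omega QC\to\Omega C$ is a weak equivalence for every $C$. So $\sW$ is exactly the class of morphisms which $\Omega$ sends to weak equivalences. A morphism with the right lifting property against $\Omega^{-1}(\text{cofibrations})$ lies in $\sI\inj\subset\sW$. The result just quoted gives the model structure.

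By Proposition \ref{prop:counit} and two-out-of-three, the counit $\Omega BP\to P$ is a weak equivalence. Since the left Quillen functor $\Omega$ creates weak equivalences, it is a Quillen equivalence.

The implication (i) $\Rightarrow$ (ii) follows from Propositions \ref{prop:prime} and \ref{prop:flat} below.
\end{proof}

\section*{Appendix A: Obstructions to a model structure}

The first obstruction comes from the familiar failure of symmetric powers to be exact. In the examples below we work at a single colour $x$. If the colours are fixed, the other colours carry only their units.

\begin{prop}\label{prop:prime}
Suppose that arity zero is allowed and that a prime $\ell$ is not invertible in $\K$. Then condition (i) of Theorem \ref{thm:full} fails. Moreover, the weak equivalences of $\Op$ are not the weak equivalences of any model structure.
\end{prop}

\begin{proof}
Let $D$ be the complex freely generated by $a$ of degree $2$ and by $da$, placed in arity zero. The morphism $j:\II\to\T D=\II\oplus D$ is an acyclic cofibration. Let $M=(\K/\ell)\mu$, in arity $\ell$ and degree zero, with the trivial action. The pushout $\T M\to\T(M\oplus D)$ of $j$ is not a weak equivalence. Indeed its source vanishes in arity zero, while its target contains there the direct summand $M\otimes_{\mathbb S_\ell}D^{\otimes\ell}$. In this summand $\mu(a,\dots,a)$ is a nonzero cycle of top degree. This pushout square is the cobar construction of a pushout square of $\Coop$, so (i) fails.

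Suppose that $\Op$ has some model structure with these weak equivalences. Factor $j$ as an acyclic cofibration $i:\II\to P$ followed by an acyclic fibration $q$. Let $A$ be the complex of operations of $P$ of arity zero and colour $i(x)$. For any subcomplex $L\subset D$, the pullback of $q$ along $\II\oplus L\to\II\oplus D$ is a weak equivalence. So $A\times_DL\to L$ is a quasi-isomorphism. The case $L=0$ shows that $\ker(A\to D)$ is acyclic. The general case then shows that every subcomplex of $D/q(A)$ is acyclic. Applied to the subcomplex of cycles, this gives $D/q(A)=0$.

A lift of $a$ to $A$ now defines a section $s$ of $q$ with $sj=i$. So $j$ is a retract of $i$, and its pushouts are weak equivalences. This is a contradiction.
\end{proof}

The second obstruction is a class in $\mathrm{Tor}_1^\K(\K/t,\K/t)=t\K/t^2\K$ which no cofibrant replacement can kill.

\begin{prop}\label{prop:flat}
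Condition (i) of Theorem \ref{thm:full} implies that $\K$ is absolutely flat.
\end{prop}

\begin{proof}
Let $t\in\K$ and $\fa=t\K$. Let $C$ be the object with $\Omega C=(\T V',0)$, where
\[V'=(\K/\fa)a_1\oplus\K a_2\oplus\K a_3\oplus(\K/\fa)a_4\]
is placed in arity one and degree zero. By (i), there is a morphism $p:(P,U)\to C$ such that $P$ is cofibrant and $P\to\T V'$ is a weak equivalence.

We regard algebras as operads concentrated in arity one, and use graded morphisms from $P$ to algebras which collapse all colours. The graded operad $P$ is a retract of a free operad on a free collection. So its morphism to the square-zero extension $\K\oplus V'$ lifts to the square-zero extension $\K\oplus\K^4$. We obtain linear forms $\alpha_0,\dots,\alpha_4:U\to\K$ which lift the coefficients of $1,a_1,\dots,a_4$ in $p$. Let $M$ be the algebra of upper triangular $5\times5$ matrices over $\K$, with matrix units $e_{ij}$. Since $P=\T_*U$, there is a graded morphism $\varphi:P\to M$ with
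\[\varphi(u)=\alpha_0(u)\,\id+\sum_{i=1}^4\alpha_i(u)\,e_{i,i+1}\qquad(u\in U).\]
The entry $\varphi(y)_{ij}$ lifts the coefficient of the word $a_i\cdots a_{j-1}$ in $p(y)$. It vanishes if $y\in F_nP$ and $j-i>n$. Since $pd=0$, for $u\in U$ we can write
\[
\varphi(du)=\lambda(u)+\lambda'(u),\qquad \lambda(u)\in\fa e_{12}+\fa e_{13},\quad\lambda'(u)\in\fa e_{35}+\fa e_{45}.
\]
Extend $\lambda$ and $\lambda'$ to derivations $P\to\fa M$ of degree $-1$ along $\varphi$. Then $\lambda+\lambda'=\varphi d$. The values of $\lambda$ are strictly upper triangular and lie in the first row. Those of $\lambda'$ lie in the last column.

For $u\in U$, the matrix $\lambda(du)=-\lambda'(du)$ is thus a multiple of $e_{15}$. But $\lambda(y)_{15}=0$ for $y\in F_2P$, so $\lambda(du)=0$. As $\lambda$ and $\varphi d$ take values in $\fa M$, the map $\lambda d$ is a derivation along $\varphi$ modulo $\fa^2$. Hence $\lambda d\equiv0$ modulo $\fa^2$ on all of $P$.

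At a colour of $P$ above $x$, choose unary cycles $b_i$ with $p(b_i)=a_i$. Choose $b'_1$ and $b'_4$ with $db'_1=tb_1$ and $db'_4=tb_4$. The cycle
\[\xi=b'_1b_2b_3b_4-b_1b_2b_3b'_4\]
has degree one, so it is a boundary, and $\lambda(\xi)\equiv0$ modulo $\fa^2$. The matrices $\varphi(b_i)$ are strictly upper triangular, and $\varphi(b_i)_{i,i+1}\equiv1$ modulo $\fa$. In particular $\varphi(b_3)\lambda(b'_4)=0$. Also $\lambda(b_i)=0$ for degree reasons, and $\lambda(b'_1)_{12}=t\varphi(b_1)_{12}$. Therefore
\[\lambda(\xi)_{15}=t\prod_{i=1}^4\varphi(b_i)_{i,i+1}\equiv t\pmod{\fa^2}.\]
So $t\in t^2\K$.
\end{proof}

\end{document}
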